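\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\COP}{\mathcal{C}\mathrm{op}}
\newcommand{\Orsm}{\mathrm{Or}_{\mathrm{sm}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\real}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
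\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{\roman{enumi}}
\title[A short proof of inheritance for the Farrell-Jones Conjecture]
{A short proof of inheritance for the Farrell-Jones Conjecture
for totally disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels and L\"uck proved that their $K$-theoretic Farrell-Jones Conjecture for totally
disconnected groups is inherited by closed subgroups and by extensions with compact kernel.
We give a short proof of this theorem. The two assembly maps in question are computed from
the powers of one and the same set, the set of non-empty compact open subsets of the ambient
group. In this form they are identified by an explicit equivalence of categories.
\end{abstract}

\maketitle

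\section{Introduction}\label{sec:introduction}

\subsection{The $\COP$-Farrell-Jones Conjecture}

By a \emph{td-group} we mean a Hausdorff topological group that is second countable, locally
compact, and totally disconnected. Throughout, subgroups are closed, homomorphisms are
continuous, and isomorphisms of td-groups are homeomorphisms.

In order to compute the algebraic $K$-theory of Hecke algebras, Bartels and
L\"uck~\cite{BL} introduced Hecke categories with $G$-support. Such a category $\calb$ gives
rise to an equivariant homology theory $H^G_*(-;\bfK_\calb)$, which can be evaluated on the
classifying space $E_{\COP}(G)$ for the family of compact open subgroups. These notions and
the regularity condition (Reg) are recalled in Section~\ref{sec:definitions}.

\begin{conjecture}[$\COP$-Farrell-Jones Conjecture for $G$,
{\cite[Conjecture~1.3]{BL}}]\label{con:FJ}
If $\calb$ is a Hecke category with $G$-support and (Reg) holds for $\calb$, then the
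assembly map
\begin{equation}\label{eq:assembly}
  H_n^G(E_{\COP}(G);\bfK_\calb) \to H_n^G(\pt;\bfK_\calb)
\end{equation}
is an isomorphism in every degree $n \in \IZ$.
\end{conjecture}

Bartels and L\"uck prove the conjecture for reductive $p$-adic groups in~\cite{BLp}.

\subsection{The inheritance theorem}

The following result carries the conjecture further, for instance to parabolic subgroups. It
is the main theorem of~\cite{BL}, and our purpose is to simplify its proof.

\begin{theorem}[{\cite[Theorem~1.5]{BL}}]\label{the:main}
Let $G$ and $G'$ be td-groups, and let $K' \subseteq G'$ be a compact normal subgroup, open
or not, for which $G'/K'$ is isomorphic to a closed subgroup of $G$. If
Conjecture~\ref{con:FJ} is true for $G$, then it is true for $G'$.
\end{theorem}

The argument runs as follows. For a suitable $G$-set $S$, the assembly map is the augmentation
\[
  \real{\,[p] \mapsto \bfK_\calb(S^{p+1})\,} \to \bfK_\calb(\pt),
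\]
see Proposition~\ref{pro:assembly}. The set of non-empty compact open subsets of $G$ is
suitable for $G$ and $G'$ at the same time. Coefficients $\calb$ for $G'$ induce coefficients
$\calc$ for $G$, and $\bfK_\calc(T) \simeq \bfK_\calb(T)$ naturally in the smooth $G$-set $T$.
Hence the two assembly maps agree.

\subsection{Relation to earlier work}

Inheritance by means of induced coefficients goes back, for discrete groups, to Bartels and
Reich~\cite[Corollary~2.9 and Proposition~4.2]{BR}; see also~\cite{HPR}
and~\cite[Section~8]{BKW}. From~\cite{BL} we take the induced category, its comparison with
$\calb$ on $G$-sets, and the use of the orbit decomposition for $K$-theory and for (Reg), see
Lemmas~2.3, 4.8, 4.11, and~5.3 and the proof of Theorem~4.1 there. We prove what we need of
this, including the Hecke axioms for the induced category, most of which~\cite{BL} leaves to
the reader. No result of~\cite{BL} is assumed.

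The simplification is in the passage from categories to assembly maps. In~\cite{BL} one
constructs an induction functor for spectra over smooth orbit categories, compares it with
induction of categories (Proposition~4.6), and proves adjunction theorems for equivariant
homology (Theorems~4.13 and~4.14). One then identifies the restriction of $E_{\COP}(G)$ to
$G'$ by way of the classifying spaces for all compact subgroups,
using~\cite[Lemma~3.5]{Lueck}. None of these steps occurs here. Their place is taken by
Proposition~\ref{pro:assembly}, which concerns only one group, and the elementary
Lemma~\ref{lem:subsets}.

Working with the powers of a $G$-set is a classical device. It underlies the Amitsur complex
of Dress~\cite{Dress}, the join model for proper actions of Baum, Connes, and
Higson~\cite{BCH}, and the derived induction theory of Mathew, Naumann, and Noel~\cite{MNN}.
Our contribution is its application to Theorem~\ref{the:main}.

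\tableofcontents

\section{Hecke categories with $G$-support and their $K$-theory}\label{sec:definitions}

We collect the definitions from~\cite{BL} that enter Conjecture~\ref{con:FJ}. Let $G$ be a
td-group.

\subsection{The definition of a Hecke category with $G$-support}

A \emph{$\IZ$-category} is a small category enriched in abelian groups.

\begin{definition}[{\cite[Definitions~2.1 and~5.1]{BL}}]\label{def:Hecke}
A \emph{category with $G$-support} is a $\IZ$-category $\calb$ in which every morphism
$\varphi$ is equipped with a compact set $\supp(\varphi) \subseteq G$. Writing
$\supp(B) := \supp(\id_B)$, one demands that $\supp(\varphi)$ is empty exactly for
$\varphi = 0$, that $\supp(-\id_B) = \supp(B)$, and that
\[
  \supp(\psi \circ \varphi) \subseteq \supp(\psi)\supp(\varphi), \qquad
  \supp(\varphi + \psi) \subseteq \supp(\varphi) \cup \supp(\psi)
\]
whenever the left hand sides are defined. It is a \emph{Hecke category} if in addition the
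following holds for all objects $B$ and morphisms $\varphi \colon B_0 \to B_1$.%
\footnote{We correct two evident misprints in~\cite[Definition~5.1]{BL}. In (i) the support of
the source acts on the right, and in (ii) the undefined object $B''$ is the target of $\psi$.}
\begin{enumerate}
\item \emph{Subgroups.} The set $\supp(B)$ is a compact subgroup. The set $\supp(\varphi)$ is
  a finite union of cosets $g\supp(B_0)$, and also a finite union of cosets $\supp(B_1)g$.

\item \emph{Translation.} For each $a \in G$ there is an isomorphism $\psi \colon B \to B^a$
  with $\supp(B^a) = a\supp(B)a^{-1}$, $\supp(\psi) = a\supp(B)$, and
  $\supp(\psi^{-1}) \subseteq a^{-1}\supp(B^a)$.

\item \emph{Morphism Additivity.} If $\supp(\varphi)$ is the disjoint union of closed sets
  $L_1, \ldots, L_m$ with $\supp(B_1)L_j\supp(B_0) = L_j$, then
  $\varphi = \varphi_1 + \cdots + \varphi_m$ for morphisms with $\supp(\varphi_j) = L_j$.

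\item \emph{Support cofinality.} Each subgroup $L \subseteq \supp(B)$ of finite index comes
  with an object $B|_L$ of support $L$ and morphisms $i_{B,L} \colon B \to B|_L$ and
  $r_{B,L} \colon B|_L \to B$ of support $\supp(B)$ such that $r_{B,L} \circ i_{B,L} = \id_B$.
  If $L = \supp(B)$, then $B|_L = B$ and both morphisms are the identity. If $M \subseteq L$
  has finite index, then $(B|_L)|_M = B|_M$, $i_{B,M} = i_{B|_L,M} \circ i_{B,L}$, and
  $r_{B,M} = r_{B,L} \circ r_{B|_L,M}$.
\end{enumerate}
\end{definition}

\subsection{The categories $\calb[T]$ and the assembly map}

Let $\calb$ be a category with $G$-support, and let $T$ be a $G$-set that is \emph{smooth},
i.e., has open isotropy groups. The $\IZ$-category $\calb[T]$ has as objects the pairs $(x,B)$
in which $\supp(B)$ fixes the point $x \in T$. Its morphisms $(x_0,B_0) \to (x_1,B_1)$ are
those $\varphi \colon B_0 \to B_1$ for which every element of $\supp(\varphi)$ sends $x_0$ to
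$x_1$. A $G$-map acts on the first entry of the objects. Thus
\[
  \bfK_\calb(T) := \bfK^\infty(\calb[T]_\oplus)
\]
is a functor from smooth $G$-sets to spectra. Here $(-)_\oplus$ adjoins finite direct sums and
$\bfK^\infty$ is non-connective $K$-theory. We use two standard properties of $\bfK^\infty$.
It sends equivalences of additive categories to weak equivalences, and for any family of
additive categories the canonical map
\begin{equation}\label{eq:sums}
  \bigvee_{i} \bfK^\infty(\cala_i) \to \bfK^\infty\Bigl(\bigoplus_{i} \cala_i\Bigr)
\end{equation}
is a weak equivalence. The latter expresses that $\bfK^\infty$ commutes with finite products
and filtered colimits, see~\cite[Corollary~7.2]{LS}.

Let $\Orsm(G)$ be the category of the $G$-sets $G/U$ with $U$ open. For a $G$-$CW$-complex $X$
with open isotropy groups one puts, following Davis and L\"uck~\cite{DL},
\[
  \bfK^{\%}_\calb(X) := \map_G(G/?,X)_+ \wedge_{\Orsm(G)} \bfK_\calb(G/?), \qquad
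  H_n^G(X;\bfK_\calb) := \pi_n\bigl(\bfK^{\%}_\calb(X)\bigr).
\]
A model for $E_{\COP}(G)$ is a $G$-$CW$-complex with compact open isotropy groups whose
$U$-fixed set is weakly contractible for every compact open subgroup $U$. The
map~\eqref{eq:assembly} is induced by $E_{\COP}(G) \to \pt$. It can be computed in any model,
because all models are $G$-homotopy equivalent~\cite[Theorem~1.9]{Lueck}.

\subsection{Regularity and the decomposition into orbits}

A module over an additive category $\cala$ is a contravariant additive functor from $\cala$ to
abelian groups. One calls $\cala$ \emph{$l$-uniformly regular coherent} if every finitely
presented module has a resolution of length at most $l$ by finitely generated projective
modules~\cite[Definition~6.2~(iii)]{BLreg}. This property is invariant under equivalence. The
category $\cala[\IZ^d]$ has the objects of $\cala$, and its morphisms are Laurent polynomials
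in $d$ variables whose coefficients are morphisms of $\cala$.

\begin{definition}[{\cite[Definition~3.2]{BL}}]
Condition \emph{(Reg)} on $\calb$ asks for natural numbers $l(d)$ such that
$\calb[G/U]_\oplus[\IZ^d]$ is $l(d)$-uniformly regular coherent for all natural numbers $d$
and all compact open subgroups $U \subseteq G$.
\end{definition}

\begin{lemma}\label{lem:orbits}
Let $T$ be a smooth $G$-set, and let $O$ run through its orbits.
\begin{enumerate}
\item\label{lem:orbits:K} The map $\bigvee_O \bfK_\calb(O) \to \bfK_\calb(T)$ is a weak
  equivalence;
\item\label{lem:orbits:Reg} If $\calb$ satisfies (Reg) with the numbers $l(d)$ and $T$ has
  compact isotropy groups, then $\calb[T]_\oplus[\IZ^d]$ is $l(d)$-uniformly regular coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism between objects over different orbits has empty support and so is zero. Hence the
inclusions induce an equivalence $\bigoplus_O \calb[O]_\oplus \to \calb[T]_\oplus$,
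and~\eqref{lem:orbits:K} follows from~\eqref{eq:sums}.

Likewise $\calb[T]_\oplus[\IZ^d]$ is equivalent to the direct sum of the categories
$\calb[O]_\oplus[\IZ^d]$, which in~\eqref{lem:orbits:Reg} are all $l(d)$-uniformly regular
coherent. A module over the direct sum is a family $(M_O)$ of modules over the summands. It is
representable if and only if all $M_O$ are representable and almost all are zero. Taking
cokernels and direct summands gives the same criterion for being finitely presented and for
being finitely generated projective. So a finitely presented module is resolved by resolving
its finitely many non-zero components separately.
\end{proof}

\section{The assembly map in terms of a single $G$-set}\label{sec:assembly}

For a semi-simplicial set $T_\bullet$ or a semi-simplicial spectrum $\bfE_\bullet$, the
realization $\real{-}$ is the quotient of $\coprod_p \Delta^p \times T_p$ or
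$\bigvee_p \Delta^p_+ \wedge \bfE_p$ by the face relations. Recall that a degreewise weak
equivalence of semi-simplicial spectra induces a weak equivalence of realizations: apply the
Five Lemma to the skeleta, whose successive quotients are
$(\Delta^p/\partial\Delta^p) \wedge \bfE_p$, and pass to the colimit.

A $G$-set $S$ gives a semi-simplicial $G$-set $S^{\bullet+1}$, augmented over $\pt$. Its set
of $p$-simplices is $S^{p+1}$ with the diagonal action, and each face map omits one entry.

\begin{definition}
We call a $G$-set $S$ \emph{$\COP$-universal} if its isotropy groups are compact and open and
every compact open subgroup of $G$ fixes a point of $S$.
\end{definition}

\begin{proposition}[Formula for the assembly map]\label{pro:assembly}
Let $\calb$ be a category with $G$-support and $S$ a $\COP$-universal $G$-set. Then the
assembly map~\eqref{eq:assembly} is isomorphic to the map induced on $\pi_n$ by the
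augmentation
\[
  \real{\bfK_\calb(S^{\bullet+1})} \to \bfK_\calb(\pt).
\]
\end{proposition}

\begin{proof}
The space $X = \real{S^{\bullet+1}}$ is a $G$-$CW$-complex whose $p$-cells are attached in the
form $\Delta^p \times S^{p+1}$. Its isotropy groups are finite intersections of isotropy
groups of $S$, so they are compact and open. For every open subgroup $U$ we have, naturally in
$G/U$,
\begin{equation}\label{eq:fixed}
  \map_G(G/U,X) = X^U = \real{(S^U)^{\bullet+1}} = \real{\map_G(G/U,S^{\bullet+1})}.
\end{equation}
If $U$ is compact, choose $s \in S^U$. Then the homotopy
\[
  [(t_0,\ldots,t_p),(s_0,\ldots,s_p)] \mapsto
  [(\tau,(1-\tau)t_0,\ldots,(1-\tau)t_p),(s,s_0,\ldots,s_p)], \quad \tau \in [0,1],
\]
contracts $X^U$. Thus $X$ is a model for $E_{\COP}(G)$. The smash product over $\Orsm(G)$
commutes with colimits and with $\Delta^p_+ \wedge -$. So~\eqref{eq:fixed} identifies
$\bfK^{\%}_\calb(X) \to \bfK^{\%}_\calb(\pt)$ with the augmentation
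\[
  \real{\bfK^{\%}_\calb(S^{\bullet+1})} \to \bfK^{\%}_\calb(\pt).
\]

It remains to replace $\bfK^{\%}_\calb$ by $\bfK_\calb$. For a smooth $G$-set $T$ there is the
natural map
\[
  \ev_T \colon \bfK^{\%}_\calb(T) \to \bfK_\calb(T), \qquad
  f \wedge z \mapsto \bfK_\calb(f)(z).
\]
If $T$ is an orbit, it is an isomorphism by the Yoneda Lemma. In general
$\map_G(G/?,T) = \coprod_O \map_G(G/?,O)$, so $\ev_T$ is the weak equivalence of
Lemma~\ref{lem:orbits}~\eqref{lem:orbits:K}. Apply this to $T = \pt$ and all $T = S^{p+1}$,
and realize.
\end{proof}

\section{Inheritance along proper homomorphisms}\label{sec:inheritance}

Fix a homomorphism of td-groups $\alpha \colon G' \to G$. Through $\alpha$ we regard every
smooth $G$-set as a smooth $G'$-set. The proof of Theorem~\ref{the:main} rests on two more
lemmas, one for the coefficients and one for the set $S$.

\subsection{The induced category}

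For $g_0,g_1 \in G$ consider the continuous map
\[
  \theta_{g_1,g_0} \colon G' \to G, \qquad h \mapsto g_1\alpha(h)g_0^{-1}.
\]
These maps satisfy
\begin{equation}\label{eq:theta}
  \theta_{g_2,g_1}(k)\,\theta_{g_1,g_0}(h) = \theta_{g_2,g_0}(kh).
\end{equation}
Let $\calb$ be a Hecke category with $G'$-support. As in~\cite[Subsection~4.1]{BL}, let
$\calc = \ind_\alpha\calb$ be the $\IZ$-category whose objects are the pairs $(B,g)$ with
$B \in \calb$ and $g \in G$, and whose morphisms $\varphi \colon (B_0,g_0) \to (B_1,g_1)$ are
the morphisms $\varphi \colon B_0 \to B_1$ of $\calb$. Put
\[
  \supp_\calc(\varphi) := \theta_{g_1,g_0}(\supp_\calb(\varphi)).
\]

\begin{lemma}\label{lem:induction}\
\begin{enumerate}
\item\label{lem:induction:Hecke} The category $\calc$ is a Hecke category with $G$-support;
\item\label{lem:induction:equivalence} For every smooth $G$-set $T$ there is an equivalence of
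  $\IZ$-categories, strictly natural in $T$,
  \[
    P_T \colon \calc[T] \to \calb[T], \qquad
    (x,(B,g)) \mapsto (g^{-1}x,B), \quad \varphi \mapsto \varphi.
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lem:induction:Hecke} Taking images under a continuous map preserves compactness,
inclusions, unions, and being empty or non-empty. Together with~\eqref{eq:theta} this shows
that $\calc$ is a category with $G$-support. For the four further axioms, fix an object
$(B,g)$ and a morphism $\varphi \colon (B_0,g_0) \to (B_1,g_1)$, and abbreviate
$\theta = \theta_{g_1,g_0}$.

\emph{Subgroups.} The set $\supp(B,g)$ is the image of the compact group $\supp(B)$ under the
homomorphism $\theta_{g,g}$. By~\eqref{eq:theta}, the map $\theta$ sends $h\supp(B_0)$ onto
$\theta(h)\supp(B_0,g_0)$ and $\supp(B_1)h$ onto $\supp(B_1,g_1)\theta(h)$. So it preserves
finite unions of cosets of either kind.

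\emph{Translation.} For $a \in G$ we have $\supp(B,ag) = a\supp(B,g)a^{-1}$. The isomorphism
$\id_B \colon (B,g) \to (B,ag)$ has support $a\supp(B,g)$, and its inverse has support
$a^{-1}\supp(B,ag)$.

\emph{Morphism Additivity.} Let $\supp_\calc(\varphi) = \coprod_j L_j$ be a decomposition as
in the axiom. The closed sets $M_j = \supp_\calb(\varphi) \cap \theta^{-1}(L_j)$ partition
$\supp_\calb(\varphi)$, and $\supp(B_1)M_j\supp(B_0) = M_j$ by~\eqref{eq:theta}. Hence
$\varphi = \sum_j \varphi_j$ with $\supp_\calb(\varphi_j) = M_j$, and then
$\supp_\calc(\varphi_j) = \theta(M_j) = L_j$.

\emph{Support cofinality.} If $L \subseteq \supp(B,g)$ has finite index, then
$L^\sharp = \supp(B) \cap \theta_{g,g}^{-1}(L)$ has finite index in $\supp(B)$ and maps onto
$L$. So the object $(B,g)|_L := (B|_{L^\sharp},g)$ and the morphisms $i_{B,L^\sharp}$ and
$r_{B,L^\sharp}$ have the required supports. For $L = \supp(B,g)$ we get
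$L^\sharp = \supp(B)$. For $M \subseteq L$ the group $M^\sharp$ is the same whether it is
formed for $(B,g)$ or for $(B,g)|_L$. Therefore the required equations are instances of those
in $\calb$.

\smallskip\noindent
\eqref{lem:induction:equivalence} For $h \in G'$ and $x_0,x_1 \in T$ we have
\[
  \theta_{g_1,g_0}(h)\,x_0 = x_1 \iff h \cdot (g_0^{-1}x_0) = g_1^{-1}x_1.
\]
Letting $h$ run through $\supp(B)$, we see that $(x,(B,g))$ is an object of $\calc[T]$ exactly
if $(g^{-1}x,B)$ is an object of $\calb[T]$. Letting $h$ run through $\supp_\calb(\varphi)$,
we see that corresponding objects have the same morphisms. Thus $P_T$ is well defined and
fully faithful. It is surjective on objects, as one may take $g = 1$. It is natural because
$G$-maps commute with $x \mapsto g^{-1}x$.
\end{proof}

\subsection{The set of compact open subsets}

Recall that $\alpha$ is \emph{proper} if preimages of compact sets are compact.

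\begin{lemma}\label{lem:subsets}
Let $S$ be the set of non-empty compact open subsets of $G$, on which $G$ acts by left
translation. If $\alpha$ is proper, then $S$ is $\COP$-universal as a $G'$-set. In particular,
taking $\alpha = \id_G$, it is $\COP$-universal as a $G$-set.
\end{lemma}

\begin{proof}
By van Dantzig's Theorem the compact open subgroups form a neighborhood basis of $1 \in G$.
Hence each $A \in S$ is a finite union of cosets $U_ja_j$ of compact open subgroups $U_j$. Its
stabilizer $G_A$ contains $\bigcap_j U_j$ and is contained in $AA^{-1}$. So $G_A$ is open,
hence closed, hence compact. Its stabilizer in $G'$ is $\alpha^{-1}(G_A)$, which is again
compact and open. Finally, a compact subgroup $V \subseteq G'$ fixes the element
$\alpha(V)A \in S$ for any $A \in S$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}

Let $\alpha$ be the composite of the projection $G' \to G'/K'$ and the closed embedding
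$G'/K' \to G$. The projection is proper because $K'$ is compact, so $\alpha$ is proper. Let
$\calb$ be a Hecke category with $G'$-support that satisfies (Reg) with numbers $l(d)$, and
let $\calc = \ind_\alpha\calb$.

If $U \subseteq G$ is a compact open subgroup, the isotropy groups $\alpha^{-1}(gUg^{-1})$ of
the $G'$-set $G/U$ are compact and open. By
Lemma~\ref{lem:induction}~\eqref{lem:induction:equivalence} and
Lemma~\ref{lem:orbits}~\eqref{lem:orbits:Reg}, the category
$\calc[G/U]_\oplus[\IZ^d] \simeq \calb[G/U]_\oplus[\IZ^d]$ is $l(d)$-uniformly regular
coherent. Thus $\calc$ satisfies (Reg). It is a Hecke category by
Lemma~\ref{lem:induction}~\eqref{lem:induction:Hecke}, so by hypothesis its assembly map is an
isomorphism.

Take $S$ as in Lemma~\ref{lem:subsets}. The equivalences $P_T$ for $T = S^{p+1}$ and $T = \pt$
give a commutative square whose vertical arrows are weak equivalences:
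\[
  \xymatrix{
    \real{\bfK_\calc(S^{\bullet+1})} \ar[r] \ar[d]_{\simeq}
      & \bfK_\calc(\pt) \ar[d]^{\simeq} \\
    \real{\bfK_\calb(S^{\bullet+1})} \ar[r]
      & \bfK_\calb(\pt).
  }
\]
The set $S$ is $\COP$-universal for both groups. By Proposition~\ref{pro:assembly}, the upper
row induces the assembly map for $G$ and $\calc$, and the lower row induces the assembly map
for $G'$ and $\calb$. The first is an isomorphism in every degree, and therefore so is the
second. \qed

\end{document}
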